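\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[On the first cases of Rudin's conjecture]{On the first cases of Rudin's conjecture\\ on squares in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B25, 11G05; Secondary: 11G50}
\keywords{Arithmetic progressions, squares, $2$-descent, $2$-adic heights}

\begin{abstract}
Gonz\'alez-Jim\'enez and Xarles proved by computer that, for $6\le N\le52$, no non-constant arithmetic progression has more squares among its first $N$ terms than $24n+1$, and that $24n+1$ is essentially the only extremal progression for eight values of $N$. We give a simpler proof of part of their theorem: the bound for $6\le N\le18$, and uniqueness for $N=8,13,16$. The range $19\le N\le52$ is not reached. The proof uses only elliptic curves over $\bQ$ and can be checked by hand. Its main tool is a congruence: suitable sets of four positions occupied by squares in $qn+a$ determine $(1-a)/q$ modulo $4$.
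\end{abstract}

\maketitle

\section{Introduction}

Three distinct squares can be in arithmetic progression but, as Fermat found, four cannot. For longer progressions, write $Q(N;q,a)$ for the number of $n\in\{0,\dots,N-1\}$ such that $qn+a$ is a square, and $Q(N)$ for the largest value of this count over integers $q\ne0$ and $a$.

Szemer\'edi \cite{Sz} showed that $Q(N)=o(N)$. Bombieri, Granville and Pintz \cite{BGP} obtained the exponent $2/3+o(1)$, which Bombieri and Zannier \cite{BZ} lowered to $3/5+o(1)$. Rudin \cite{Ru} conjectured that $Q(N)=O(\sqrt N)$, and a recent preprint of Kravatskiy \cite{Kr} derives this from the $abc$ conjecture. The expected extremal progression is $24n+1$. Its squares lie at the generalized pentagonal numbers $0,1,2,5,7,12,15,22,\dots$

Gonz\'alez-Jim\'enez and Xarles \cite{GX} proved that $Q(N)=Q(N;24,1)$ for $6\le N\le52$, with uniqueness for $N=8,13,16,23,27,36,41,52$. Elliptic curves of rank $0$ give them the value of $Q(N)$ for $N\le11$. For the rest they use coverings of curves of genus $5$ and elliptic curve Chabauty over quadratic fields, in a computation lasting about $68$ CPU days.

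We have not found a simpler proof of their whole theorem. What we prove is the following part of it.

\begin{thm}\label{main}\leavevmode
\begin{itemize}
\item[(S)] If $6\le N\le18$, then $Q(N)=Q(N;24,1)$.
\item[(SS)] Let $N\in\{8,13,16\}$, $q>0$ and $\gcd(q,a)$ squarefree. Then $Q(N;q,a)=Q(N)$ if and only if $(q,a)=(24,1)$.
\end{itemize}
\end{thm}

In this range the coverings, the number fields and the computer can all be dispensed with. Consider
$$c(q,a)=\frac{1-a}{q},$$
the rational position at which the progression takes the value $1$. Under mild conditions, four squares whose positions have odd sum and whose elliptic curve has rank one determine $c(q,a)$ modulo $4\bZ_2$. The residue can be read from a single example. A set of positions is then excluded by pointing to two of its quadruples with different residues.

From \cite{GX} we take the elliptic curves attached to quadruples, the idea of sieving with symmetric quadruples of rank $0$, and a formula which suggested the examples in Table \ref{tab:K}. No result of that paper is assumed. Comparing $p$-adic heights \cite{Be,MT} on two elliptic quotients of rank one is the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD}. Our treatment is closest to its elementary form in \cite{Bi,BP}. Testing descent classes only at $2$ is an idea used by Stoll \cite{St}. The contribution here is to observe that, for squares in progression, the terms at the odd bad primes cancel, and that at $p=2$ the method reduces to one congruence.

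\section{Preliminaries: standard facts, translation to elliptic curves and notation}

We write $\log$ for the $2$-adic logarithm on $\bQ_2^*$, with $\log2=\log(-1)=0$. The ring of power series over $\bZ_2$ whose coefficients tend to $0$ is $\bZ_2\langle x\rangle$. For a function $F$ on a group, put
$$\partial F(T,S)=F(T+S)+F(T-S)-2F(T)-2F(S)$$
whenever $T$, $S$ and $T\pm S$ are non-zero.

Let $E:Y^2=(X-e_1)(X-e_2)(X-e_3)$, with distinct integers $e_i$. We use four standard facts.
\begin{itemize}
\item[(F1)] Over $K=\bQ$ or $\bQ_2$, the classes of the $X-e_i$ embed $E(K)/2E(K)$ in $(K^*/K^{*2})^3$. This group has order $2^{2+\operatorname{rank}}$ for $K=\bQ$, and order $8$ for $K=\bQ_2$. Over $\bQ$, a prime occurring in an image triple occurs in exactly two entries $i,j$, and it divides $e_i-e_j$. See \cite[X.1.4, VII.6.3]{AEC}.
\item[(F2)] If $E(\bQ)_{\rm tors}$ contains $\bZ/2\bZ\oplus\bZ/4\bZ$, it is this group or $\bZ/2\bZ\oplus\bZ/8\bZ$ \cite{Ma}.
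\item[(F3)] Suppose the equation is minimal at $p$, and let $E_0(\bQ_p)$ be the group of points with non-singular reduction. There is an even function $\mu_p:E(\bQ_p)/E_0(\bQ_p)\to\bQ$, vanishing at $0$, such that the local height $\lambda_p=\max(0,-v_p(X))+\mu_p$ satisfies $\partial\lambda_p(T,S)=2v_p(X(T)-X(S))$. See \cite[Ch.~VI]{AT} and \cite[\S\S3--4]{MS}.
\item[(F4)] Expand $X=u^{-2}+\cdots$ in the formal logarithm $u$, and define $\sigma=u+O(u^3)$ by $(\log\sigma)''=-X$. Then Weierstrass's identity holds:
$$X(w)-X(u)=\frac{\sigma(u+w)\sigma(u-w)}{\sigma(u)^2\sigma(w)^2}.$$
\end{itemize}

To a set $J=\{n_1,n_2,n_3,n_4\}$ of four integers, labelled in any order, attach
$$E_J:Y^2=X(X-b_1)(X-b_2),$$
where $b_1=(n_1-n_4)(n_2-n_3)$ and $b_2=(n_1-n_3)(n_2-n_4)$. Relabelling only translates $X$ by an integer. If $q\ne0$ and $qn_i+a=x_i^2$ for all $i$, then $E_J$ contains the point
$$P=\left(\frac{(x_1x_2+x_3x_4)^2}{q^2},\ \frac{(x_1x_2+x_3x_4)(x_1x_3+x_2x_4)(x_1x_4+x_2x_3)}{q^3}\right).$$
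Indeed $X(P)-b_1=(x_1x_3+x_2x_4)^2/q^2$ and $X(P)-b_2=(x_1x_4+x_2x_3)^2/q^2$. These formulae and (F1) also show that $P\in2E_J(\bQ)$. Let $P'$ be the point obtained by changing the sign of $x_4$, and put $G=P+P'$ and $R=P-P'$.

Call $(q,a)$ \emph{good for} a set of at least two positions if $q$ is a non-zero multiple of $8$ and the terms at those positions are pairwise coprime squares. Then $a\equiv1\pmod 8$, and $z=q/a$ lies in $8\bZ_2$. Put $k=n_1+n_2-n_3-n_4$, $f(z)=\prod_i(1+n_iz)$ and
$$W(z)=k+2(n_1n_2-n_3n_4)z+\bigl(n_1n_2(n_3+n_4)-n_3n_4(n_1+n_2)\bigr)z^2.$$

\begin{lemma}\label{points}
Let $(q,a)$ be good for $J$. Then:
\begin{enumerate}
\item $X(G)=k^2/4$ and $X(R)=W(z)^2/(4f(z))$.
\item The integers $a^2W(z)$ and $a^4f(z)$ are coprime.
\item For each odd prime $p$, we have $R\equiv\pm G$ modulo $E_0(\bQ_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i=x_i^2/q$, with elementary symmetric functions $s_j$, and let $y=x_1x_2x_3x_4/q^2$. Then $P$ and $P'$ are $(u_1u_2+u_3u_4\pm2y,\ s_3\pm s_1y)$. The line joining $P$ to $P'$ has slope $s_1/2$, and the line joining $P$ to $-P'$ has slope $s_3/(2y)$. Also $X(P)+X(P')-b_1-b_2=(u_1+u_2)(u_3+u_4)$. The addition formula gives $X(G)=k^2/4$ and $X(R)=w^2/(4y^2)$, where
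$$w=u_1u_2(u_3+u_4)-u_3u_4(u_1+u_2)=W(z)/z^2.$$
As $y^2=f(z)/z^4$, this is (1). The integer
$$qa^2W(z)=x_1^2x_2^2(x_3^2+x_4^2)-x_3^2x_4^2(x_1^2+x_2^2)$$
is prime to each $x_i$, and $a^4f(z)=\prod x_i^2$. This gives (2).

Since $R=2P-G=G-2P'$, for (3) it suffices that $P$ or $P'$ have non-singular reduction. If $p\mid q$, then $X(P)-X(P')=4y$ is not $p$-integral, so one of them reduces to the origin. If $p\nmid q$ and both reduce to the singular point, then $y\equiv s_3\equiv0\pmod p$. But then $p$ divides two of the $x_i$.
\end{proof}

\section{Four squares in symmetric position}

Let $\cE$ consist of the pairs
\begin{gather*}
(1,7),\ (1,10),\ (1,11),\ (1,12),\ (1,14),\ (2,5),\ (2,9),\\
(3,10),\ (4,10),\ (4,11),\ (5,7),\ (5,9),\ (6,7).
\end{gather*}

\begin{prop}\label{sym}
Let $0<r<s$ be integers with $r+s\le15$ and $(r,s)\notin\cE$, or let $(r,s)=(1,16)$. Then no non-constant progression has squares at four positions $n$, $n+r$, $n+s$, $n+r+s$.
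\end{prop}

\begin{proof}
We may assume $n=0$ and $\gcd(r,s)=1$, which leaves $24$ pairs. With the labelling $(0,r+s,r,s)$, the curve is $E:Y^2=X(X+r^2)(X+s^2)$.

Suppose its rank is positive. By (F1), the classes of $(X,X+r^2,X+s^2)$ are $(d_1d_2,d_1d_3,d_2d_3)$, with squarefree $d_1\mid r$, $d_2\mid s$, $d_3\mid s^2-r^2$ and $d_2,d_3>0$. The triples $(d_1,d_2,d_3)$ with $d_1>0$ form a group of order at least $4$, and each comes from a point of infinite order. They satisfy two conditions.
\begin{itemize}
\item[(a)] If $p$ is an odd prime dividing $r$, or if $p=2$ and $8\mid r$, then $d_2d_3$ is a square in $\bQ_p$. The same holds with $s$ and $d_1d_3$ in place of $r$ and $d_2d_3$.
\item[(b)] Let $p$ be odd and $e=v_p(s^2-r^2)>0$. If $p\mid d_3$, then $-d_1d_2$ is a square modulo $p$. If $v_p(d_3)\not\equiv e\pmod2$, then $d_1d_2$ is a square modulo $p$.
\end{itemize}
For (a), note that one of $(X+s^2)/s^2$ and $(X+r^2)/X$ lies in $1+4p\bZ_p$. For (b), if $p\mid d_3$ then $X\equiv-r^2\pmod p$. Under the second hypothesis, neither $X+r^2$ nor $X+s^2$ has valuation $e$. Both therefore have valuation less than $e$, their quotient is $1$ modulo $p$, and $X$ is a square.

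The points with $X=\pm rs$ have order $4$. Those with $X=rs$ give the triple $\theta$ of squarefree parts of $(r,s,r+s)$. We claim that every positive triple has $d_1=d_2=1$, after multiplication by $\theta$ if necessary.
\begin{itemize}
\item For $(1,2),(1,3),(1,5),(1,8),(1,13)$ this holds because $rs$ is a prime power.
\item For $(1,4)$, $(1,6)$, $(1,9)$, $(1,16)$, $(2,3)$, $(2,7)$, $(2,11)$, $(2,13)$, $(3,7)$, $(3,8)$, $(4,9)$, $(5,8)$, $(7,8)$ it follows from (b), which makes $d_1d_2$ a square modulo each of $5$ and $13$ that divides $s^2-r^2$.
\item For $(3,4),(3,5),(3,11),(5,6)$ we may take $d_1=1$. If $d_2\neq1$, the primes greater than $3$ leave only $(1,2,1)$, $(1,5,1)$, $(1,11,1)$, $(1,6,11)$ respectively. These violate (a) at $3$.
\item For $(4,5),(4,7)$ we may take $d_2=1$. If $d_1=2$, then (b) leaves only $(2,1,1)$ and $(2,1,33)$ respectively. These violate (a).
\end{itemize}
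When $d_1=d_2=1$, condition (b) removes the primes $p\equiv3\pmod4$ from $d_3$. Condition (a) then leaves $d_3=1$, together with $d_3=r+s$ if $r$ and $s$ are both squares. So the only positive triples are $(1,1,1)$ and $\theta$, a contradiction.

Thus $E(\bQ)$ is finite. The points of order $4$ are not doubles, because $-rs<0$ and $\theta\ne(1,1,1)$. By (F2), every point of $2E(\bQ)$ has order at most $2$. A progression as in the statement, with all $x_i\ge0$, would give $P\in2E(\bQ)$ with $Y(P)\ne0$.
\end{proof}

\section{Five squares in arithmetic progressions: the congruence}

Call $J$ \emph{small} if $E_J(\bQ)$ has rank at most $1$ and $\gcd(b_1,b_2)$ is not divisible by the square of an odd prime. The second condition makes the equation minimal at odd primes. So we may define $\mu(T)=\sum_{p\text{ odd}}\mu_p(T)\log p$.

\begin{lemma}\label{height}
Let $J$ be small and labelled so that $b_1+b_2$ is even. There exist $\ell\in\tau+4\tau^2\bZ_2\langle\tau\rangle$, $g\in8\tau^2\bZ_2\langle\tau\rangle$ and $\beta\in\bQ_2$ with the following property. If $T\in E_J(\bQ)$ has $v_2(X(T))<0$, and $\nu(T)$ is the numerator of $X(T)$, then
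$$\log\nu(T)+\mu(T)=\beta\,\ell(\tau)-g(\tau),\qquad \tau=\frac1{4X(T)}.$$
\end{lemma}

\begin{proof}
These points and the origin form a group $\Gamma$. On it $Y^2/X^3\equiv1\pmod8$. Hence $X=1/(4s^2)$ and $Y=1/(8s^3\rho(s))$ for some $s\in\bZ_2$, where
$$\rho(s)=\bigl(1-4(b_1+b_2)s^2+16b_1b_2s^4\bigr)^{-1/2}=\sum_{j\ge0}\binom{2j}{j}\bigl((b_1+b_2)s^2-4b_1b_2s^4\bigr)^j.$$
For $n\ge1$, the coefficient of $s^{2n}$ in $\rho$ is divisible by $2^{n+1}$. The formal logarithm is $u=-\int dX/2Y=2\int\rho\,ds$. Thus $u/2\in s+4s^3\bZ_2\langle s^2\rangle$, and conversely $s\in\bZ_2\langle u/2\rangle$. In particular $u$ embeds $\Gamma$ in $2\bZ_2$. So $\Gamma$ is torsion-free, and it is cyclic by the rank hypothesis. As $\tau=s^2$, the series $\ell=u^2/4$ has the required shape.

Let $g=-\log(\sigma^2X)$, an even series in $u$ without constant term. From $dX/du=-2Y$ we get $d^2g/du^2=2b_1b_2/X=8b_1b_2s^2$. Integrating twice against $du=2\rho\,ds$ gives
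$$g=16b_1b_2\sum_{n\ge0}\frac{\gamma_n\tau^{n+2}}{n+2},\qquad\gamma_n\in2^n\bZ_2,$$
which also has the required shape.

The addition law gives
$$X(T+S)X(T-S)=\left(\frac{X(T)X(S)-b_1b_2}{X(T)-X(S)}\right)^2.$$
Put $H=\log\nu+\mu=\log X+\sum_{p\text{ odd}}\lambda_p\log p$. Combining the last formula with (F3), and then with (F4), we find
$$\partial H(T,S)=2\log\left(1-\frac{b_1b_2}{X(T)X(S)}\right)=-\partial g(T,S).$$
The second equality is first an identity of formal series. It holds on $\Gamma$ because $g$ and $1/X$ lie in $4\bZ_2\langle u/2\rangle$.

Let $h_n$ be the value of $H+g$ at $n$ times a generator of $\Gamma$. Then $h_{n+m}+h_{n-m}=2h_n+2h_m$ for $n>m\ge1$. The cases $(n,m)=(2,1),(3,1),(4,1),(3,2)$ give $h_2=4h_1$, and induction gives $h_n=n^2h_1$. Hence $H+g$ is a constant multiple of $\ell$.
\end{proof}

\begin{prop}\label{cong}
Let $J$ be small with odd sum, and let $(q_0,a_0)$ be good for $J$, with $q_0\equiv8\pmod{16}$.
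\begin{enumerate}
\item If three elements of $J$ are even, there is $\Phi\in\bZ_2[[z]]$ such that $(\log a)/z=\Phi(z)$ for every $(q,a)$ good for $J$.
\item Every $(q,a)$ good for $J$ satisfies $c(q,a)\equiv c(q_0,a_0)\pmod{4\bZ_2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $k$ is odd, $b_1$ and $b_2$ are even, and $W\in k+4z\bZ[z]$. By Lemma \ref{points}, both $R$ and $G$ lie in $\Gamma$, with $\nu(R)=a^4W(z)^2$, $\nu(G)=k^2$ and $\mu(R)=\mu(G)$. Their parameters are $\tau(z)$ and $\tau(0)$, where $\tau(z)=f(z)/W(z)^2\in\bZ_2[[z]]$. Subtracting the two instances of Lemma \ref{height} gives
$$4\log a+2\log(W(z)/k)=\beta U-V,$$
where $U=\ell(\tau(z))-\ell(\tau(0))$ and $V=g(\tau(z))-g(\tau(0))$.

Since $f'(0)$ is odd, $\tau'(0)$ is a unit, so $U/z$ is a unit of $\bZ_2[[z]]$. Both $V$ and $2\log(W/k)$ lie in $8z\bZ_2[[z]]$. Hence $(\log a)/z=\Phi(z)$ for a series
$$\Phi\in(\beta/4)\,U/z+2\bZ_2[[z]]$$
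depending only on $J$. At $(q_0,a_0)$ the value $(\log a)/z$ is integral. Therefore $\beta/4\in\bZ_2$.

(2) Translating the positions changes both sides by the same integer, so we may assume that (1) applies. As $v_2(\log a)=v_2(a-1)$, the number $c=c(q,a)$ lies in $\bZ_2$. Then
$$\Phi(0)\equiv\Phi(z)=\frac{(1-cq)\log(1-cq)}{q}\equiv-c\pmod4.\qedhere$$
\end{proof}

The rank hypothesis can often be verified at a glance.

\begin{lemma}\label{rank}
Label $J$ increasingly and put $b_0=b_2-b_1$. Consider the triples $(d_0,d_1,d_2)$ of pairwise coprime odd squarefree integers such that
$$d_i\mid b_i,\qquad d_1,d_2>0,\qquad d_0\equiv d_1\equiv d_2\pmod8.$$
Suppose that for none of them, other than $(1,1,1)$, is $(d_1d_2,d_0d_1,d_0d_2)$ the class of $(X,X-b_1,X-b_2)$ at a rational point. Then $E_J(\bQ)$ has rank at most $1$.
\end{lemma}

\begin{proof}
By (F1), each element of the kernel of $E_J(\bQ)/2E_J(\bQ)\to E_J(\bQ_2)/2E_J(\bQ_2)$ comes from such a triple. So the map is injective, and its target has order $8$.
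\end{proof}

\subsection{The congruence at work}

Table \ref{tab:K} lists eighteen quadruples with odd sum. Each comes with a good progression, given by $q_0$ and the roots of its four squares, and with the residue $c_i$ of $c(q_0,a_0)$ modulo $4$.

\begin{table}[ht]
\centering\small
$\begin{array}{|r|l|l|r|l|c|}
\hline
i&K_i&b_0,b_1,b_2&q_0&\text{roots}&c_i\\ \hline
1&\{0,1,2,4\}&2,4,6&120&7,13,17,23&2\\
2&\{0,1,3,5\}&2,10,12&168&11,17,25,31&1\\
3&\{0,1,2,6\}&4,6,10&840&1,29,41,71&0\\
4&\{0,1,4,6\}&2,18,20&24&5,7,11,13&3\\
5&\{0,2,4,7\}&6,14,20&360&31,41,49,59&0\\
6&\{0,1,2,8\}&6,8,14&2520&17,53,73,143&0\\
7&\{0,1,6,8\}&2,40,42&312&23,29,49,55&2\\
8&\{0,1,5,9\}&4,36,40&1560&11,41,89,119&3\\
9&\{0,2,6,9\}&6,36,42&520&47,57,73,83&0\\
10&\{0,3,5,9\}&12,18,30&616&59,73,81,95&1\\
11&\{0,2,5,10\}&10,30,40&2184&31,73,109,151&0\\
12&\{0,1,3,11\}&8,22,30&6552&37,89,145,271&3\\
13&\{0,1,5,11\}&6,44,50&168&1,13,29,43&0\\
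14&\{0,1,7,11\}&4,66,70&2040&19,49,121,151&1\\
15&\{0,1,9,11\}&2,88,90&456&35,41,73,79&3\\
16&\{0,3,7,11\}&12,44,56&840&83,97,113,127&3\\
17&\{0,1,8,12\}&4,84,88&2280&23,53,137,167&2\\
18&\{0,2,5,12\}&14,36,50&24&1,7,11,17&0\\ \hline
\end{array}$
\medskip
\caption{Small quadruples and their residues.}\label{tab:K}
\end{table}

\begin{cor}\label{test}
Let $t,r\in\bZ$ with $r$ odd. If $(q,a)$ is good for $t+rK_i$, then $c(q,a)\equiv t+rc_i\pmod{4\bZ_2}$.
\end{cor}

\begin{proof}
We first check that each $K_i$ is small. Only two non-trivial triples as in Lemma \ref{rank} occur in the whole table. For $K_{14}$ there is $(1,33,1)$, which requires $33x^2=y^2+4$. This is impossible in $\bQ_3$. For $K_{18}$ there is $(-7,1,1)$, which requires $w^2+7x^2=36$ and $y^2=x^2+2$. The first equation forces $x\in3\bZ_3$, and then the second is impossible.

Now apply Proposition \ref{cong} to $(qr,a+qt)$, which is good for $K_i$, and note that $c(qr,a+qt)=(c(q,a)-t)/r$.
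\end{proof}

The first five pentagonal numbers do carry a progression. To show that they carry only one, we take one more term of the expansion.

\begin{prop}\label{pent}
The only pair which is good for $\{0,1,2,5,7\}$ is $(24,1)$.
\end{prop}

\begin{proof}
Translate the positions to $\{-1,0,1,4,6\}$. We must show that $(q,a)=(24,25)$. Put $z=8x$, and let $O(2^jx)$ denote a series in $2^jx\bZ_2\langle x\rangle$ which does not depend on $(q,a)$. Proposition \ref{cong}(1) for $K_4$ gives
\begin{equation}\label{one}
(\log a)/z=\text{constant}+O(8x).
\end{equation}

The set $J=\{-1,0,1,4\}$ is small by Lemma \ref{rank}, where $(b_0,b_1,b_2)=(3,5,8)$. Relabel it as $(0,4,-1,1)$. Then
$$E_J:Y^2=X(X+5)(X-3),\qquad W=4+2z+4z^2,\qquad f=(1+4z)(1-z^2).$$
Add the point $(0,0)$ to $G$ and to $R$. The resulting points $G'$ and $R'$ have $\mu(G')=\mu(R')$ by Lemma \ref{points}(3), and
$$X(G')=-\frac{15}4,\qquad X(R')=-\frac{15a^4f(z)}{(2a^2+aq+2q^2)^2}.$$
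The last fraction is in lowest terms. Indeed $2a^2+aq+2q^2$ is prime to $a^4f(z)$ by Lemma \ref{points}(2), hence to $a\pm q$. It is also congruent to $2(a+q)^2$ modulo $3$ and to $2(a-q)^2$ modulo $5$.

Both points lie in $\Gamma$. So Lemma \ref{height} gives $4\log a+\log f=\beta U-V$, with $U$ and $V$ formed as before from
$$\tau=-\frac{(1+4x+64x^2)^2}{15f(8x)}=-\frac1{15}+8x\left(\frac15+O(2x)\right).$$
Thus $U=8x(\varepsilon+O(2x))$ and $V=64x(\gamma+O(2x))$, with $\varepsilon\in\bZ_2^*$ and $\gamma\in\bZ_2$. Also $\log f=32x(1-2x+O(4x))$. Dividing by $4z=32x$, we obtain
$$(\log a)/z=(\beta/4)(\varepsilon+O(2x))-1-2\gamma+2x+O(4x).$$
At the solution $(24,25)$ the left side is a unit, which forces $\beta/4\in2\bZ_2$. Subtracting \eqref{one} now shows that a fixed series $x+O(2x)$ takes the same value at all solutions. Such a series is injective on $\bZ_2$, so $q/a=24/25$. Finally $\gcd(q,a)=1$ and $a>0$.
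\end{proof}

\section{The computations}

\begin{prop}\label{span}
Put $D_5=7$, $D_6=12$ and $D_7=15$. Let $q\ne0$ and let $\gcd(q,a)$ be squarefree. Suppose $qn+a$ is a square for all $n$ in a set $I$ of $m\in\{5,6,7\}$ integers, with $\min I=0$ and $\max I=D\le D_m$. Then $D=D_m$, and the terms for $0\le n\le D$ are $1,25,\dots,24D+1$, in this order or its reverse.
\end{prop}

\begin{proof}
We may use the reflection $n\mapsto D-n$. Call a set \emph{admissible} if it contains no quadruple excluded by Proposition \ref{sym}. Then $I$ is admissible.

\smallskip\noindent\emph{Step 1: five positions.}
Let $m=5$. If $D\le6$, then $I$ contains no pair $\{n,D-n\}$ with $0<n<D/2$. This forces $D=6$ and, after reflection, $I\supset\{0,1,2,3\}$ or $I\supset\{0,1,3,4\}$. Neither is admissible. Hence $Q(7)\le4$ and $Q(8)\le5$.

If $D=7$, the only such pair allowed is $\{2,5\}$. Up to reflection, the three inner positions are $(1,2,5)$, $(2,3,5)$, $(1,2,3)$, $(1,2,4)$, $(1,3,5)$ or $(1,4,5)$. Only $\{0,1,2,5,7\}$ and $\{0,1,2,4,7\}$ are admissible.

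\smallskip\noindent\emph{Step 2: divisibility.}
For $m=5,6,7$, the elements of $I$ have no common prime factor. Otherwise the $m$ squares would lie among $4$, $7$, $8$ consecutive terms, respectively, of a non-constant progression, contrary to Step 1. If a prime $p$ divided $q$ and $a$, we would have $p^2\mid a$ and $p^2\nmid q$, so $p$ would divide every element of $I$. Hence $\gcd(q,a)=1$.

Suppose $q$ is odd. The even squares then occupy one class of positions modulo $4$, and the odd squares one class modulo $8$. This allows at most $2+1$ squares if $D\le7$, and at most $3+2$ if $D\le15$, by the case $(4,8)$ of Proposition \ref{sym}. So $q$ is even and the squares are odd. Since $I$ contains $0$ and an odd number, $8\mid q$.

If a prime $p$ divides two of the squares, then $p\nmid q$, so $p^2$ divides the distance between their positions. Thus the squares are pairwise coprime unless
\begin{itemize}
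\item[$(*)$] two squares at distance $9$ are divisible by $3$, and the other positions in $I$ are all congruent modulo $3$.
\end{itemize}
The last clause holds because the other squares are then $1$ modulo $3$.

For $m=5$, case $(*)$ cannot occur. The set $\{0,1,2,4,7\}$ contains $K_1$ and $K_5$, whose residues differ. So Corollary \ref{test} and Proposition \ref{pent} settle this case.

\smallskip\noindent\emph{Step 3: six or seven positions.}
We proceed by induction on $m$. If the first or the last $m-1$ elements of $I$ span at most $D_{m-1}$, the progression is $24n+1$ up to translation and reflection, and the conclusion follows. Otherwise the first and last gaps $e,e'$ of $I$ satisfy, after reflection,
$$1\le e\le e'\le D-D_{m-1}-1.$$
Call $\{0,e,D-e',D\}$ the \emph{frame} of $I$. Table \ref{tab:frames} lists every admissible frame, the inner positions which can be added to it singly, and the admissible completions. For symmetric frames these are given up to reflection.

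\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
$m$&frame&single positions&completions\\ \hline
6&$0,1,8,10$&$4,5,6,7$&none\\
&$0,1,10,11$&$3,\dots,8$&$(3,5),(3,6)$\\
&$0,1,9,11$&$2,4,5,6,7$&$(2,5),(2,6)$\\
&$0,1,8,11$&$2,5,6,7$&none\\
&$0,2,9,11$&$3,5,6,8$&none\\
&$0,2,8,11$&$4,7$&none\\
&$0,1,11,12$&$2,\dots,10$&$(2,4),(2,6),(2,8),(4,6)$,\\
&&&and some pairs containing $3$ or $5$\\
&$0,1,10,12$&$3,\dots,8$&$(3,6),(5,7),(7,8)$\\
&$0,1,9,12$&$2,5,6,7$&$(2,6),(5,7)$\\
&$0,1,8,12$&$2,3,6,7$&$(3,6)$\\
&$0,2,9,12$&$4,6,8$&none\\
&$0,2,8,12$&$3,5,7$&$(5,7)$\\
&$0,3,8,12$&$6$&none\\ \hline
7&$0,1,14,15$&$3,\dots,12$&$(3,5,9),(3,6,10),(4,6,11)$\\
&$0,1,13,15$&$4,\dots,12$&$(5,11,12),(6,11,12)$,\\
&&&$(7,10,11),(7,11,12)$\\ \hline
\end{tabular}
\medskip
\caption{The admissible sets.}\label{tab:frames}
\end{table}

The table is checked as follows. One inner position forms a symmetric quadruple with three frame points only if it is $e'$, $e+e'$ or $D-e-e'$. Two inner positions form one with two frame points only if their difference is $e$ or $e'$, or their sum is $D-e'$, $D+e-e'$, $D$ or $D+e$. Each such coincidence is compared with $\cE$.

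For $m=7$ these tests leave, besides the listed completions,
$$(3,5,7),(3,5,8),(3,7,10),(4,6,10),(4,7,10),(4,7,11),(5,7,11),(5,7,12)$$
for the first frame (taking the middle position at most $7$), and
$$(4,6,11),(4,7,11),(4,8,11),(6,10,11),(8,10,11),(8,11,12)$$
for the second. Each of these triples forms an excluded quadruple with one frame point.

\smallskip\noindent\emph{Step 4: the congruence.}
Up to reflection, each completed set in Table \ref{tab:frames} contains a set from Table \ref{tab:kill}. Beside that set are two of its quadruples, with the residues of $c(q,a)$ which Corollary \ref{test} prescribes.

\begin{table}[ht]
\centering\small
$\begin{array}{|l|lc|lc|}
\hline
\text{positions}&\text{quadruple}&c&\text{quadruple}&c\\ \hline
0,1,3,5,10,11&K_2&1&K_{13}&0\\
0,1,3,6,10,11&K_{12}&3&1+K_{11}&1\\
0,1,2,5,9,11&K_8&3&K_{13}&0\\
0,1,2,6,9,11&K_3&0&K_{15}&3\\
0,1,3,11,12&K_{12}&3&12-K_{15}&1\\
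0,1,5,11,12&K_{13}&0&12-K_{14}&3\\
0,1,2,4,11,12&K_1&2&1+K_{12}&0\\
0,1,2,6,12&K_3&0&1+K_{13}&1\\
0,1,2,8,11,12&K_6&0&K_{17}&2\\
0,1,4,6,11,12&K_4&3&12-K_7&2\\
0,1,3,6,10,12&3K_1&2&12-K_9&0\\
0,1,5,7,10,12&10-K_{10}&1&12-K_{18}&0\\
0,1,7,8,10,12&7+K_2&0&K_{17}&2\\
0,1,5,7,9,12&K_8&3&5+K_5&1\\
0,1,3,6,8,12&3K_1&2&3+K_{10}&0\\
0,2,5,7,8,12&K_{18}&0&8-K_7&2\\
0,1,3,5,9,14,15&K_2&1&K_8&3\\
0,1,3,6,10,14,15&15-K_8&0&3+K_{16}&2\\
0,1,4,6,11,14,15&K_4&3&15-K_{15}&0\\
0,1,6,11,12,13,15&11+K_1&1&15-3K_2&0\\
0,1,7,10,11,13,15&10+K_2&3&K_{14}&1\\ \hline
\end{array}$
\medskip
\caption{Two incompatible quadruples in each set.}\label{tab:kill}
\end{table}

Among the completed sets, $(*)$ is possible only for the positions $1,10$ of $\{0,1,3,6,10,12\}$. Neither quadruple chosen for that set contains $1$. So $(q,a)$ is good for both quadruples in every case. Their residues differ, which is a contradiction.
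\end{proof}

\section{Consequences and comments}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing a progression by a square does not change the positions of its squares, so we may take $\gcd(q,a)$ squarefree. The count $Q(N;24,1)$ equals $4$, $5$, $6$, $7$ on the ranges $6$--$7$, $8$--$12$, $13$--$15$, $16$--$22$ respectively. Proposition \ref{span} gives $Q(7)\le4$, $Q(12)\le5$ and $Q(15)\le6$.

Suppose there are eight squares in $18$ consecutive terms. The progression is not a translate or reflection of $24n+1$, in which any eight squares span at least $22$. By Proposition \ref{span}, the first seven positions span at least $16$, and so do the last seven. The positions therefore include $0,1,16,17$, contrary to Proposition \ref{sym}. Hence $Q(18)\le7$, which proves (S).

For $N=8,13,16$, a progression with $Q(N)$ squares has the terms $1,25,\dots,24N-23$ in this order or its reverse, again by Proposition \ref{span}. The condition $q>0$ gives (SS).
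\end{proof}

\begin{rem}
The congruence also excludes $\{0,1,2,6,10\}$ and $\{0,1,6,8,11\}$, two quintuples left undecided in the preprint version of \cite{GX}. In both cases the arguments of Step 2 show that a progression with $\gcd(q,a)$ squarefree would be good. The sets $\{0,1,2,10\}$ and $\{0,3,5,11\}$ are small by Lemma \ref{rank}, and the pairs $(5544,1681)$ and $(312,289)$ give them the residues $2$ and $0$. In the first quintuple, $\{0,1,2,10\}$ conflicts with $K_3$. In the second, $11-\{0,3,5,11\}$ conflicts with $K_7$.
\end{rem}

\begin{rem}
Proposition \ref{cong} puts no bound on the positions, but its rank hypothesis is necessary. Both $(24,1)$ and $(264,361)$ are good for $\{0,1,5,7\}$, and their values of $c$ have different parity. Reaching $N=52$ by this method would require a far longer enumeration, and enough quadruples of rank one in each surviving set. We have not carried out that enumeration, and we do not claim that the congruence would suffice. For $19\le N\le52$, the only proof known to us remains that of \cite{GX}.
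\end{rem}

\end{document}
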